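\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Finiteness of the transport distances for the Boltzmann and Landau equations}
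\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gradient flow structures of the spatially homogeneous Boltzmann and Landau equations rest on two nonlocal transport distances: $W_B$, due to Erbar, and $d_L$, due to Carrillo, Delgadino, Desvillettes and Wu. Both can be infinite, and conditions for their finiteness have been lacking. We determine which measures on $\R^3$ lie at finite distance from the Maxwellian $M$.

For the Landau distance with exponent $\gamma\in[-4,0]$, they are the measures with the momentum and energy of $M$ and a finite moment of order $2-\gamma$. In the Coulomb case this is the fifth moment. For the Boltzmann distance with cutoff Maxwell molecules, they are the measures of finite entropy, even those with less energy than $M$. In both cases we identify the induced topology at fixed energy.

The main estimate is the Talagrand inequality
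\[
W_B(\mu,M)^2\le C\bigl(\Ent(\mu)-\Ent(M)\bigr),\qquad(\dagger)
\]
valid for all $\mu$ with the momentum and at most the energy of $M$. It also holds for hard spheres. Thus the transport inequality which would follow from Cercignani's conjecture is true, although that conjecture is false. As an application, the entropy is not geodesically convex for $W_B$, and for hard spheres it is not even semiconvex.
\end{abstract}

\maketitle
\tableofcontents

Suppose that we may change a distribution of velocities only through binary collisions, but may choose which collisions take place, at a price quadratic in their rate. The least price of passing from one distribution to another defines a distance. For suitable prices, the Boltzmann and Landau equations are the gradient flows of the entropy for this distance \cite{Erbar,CDDW}. Since the collision rate is quadratic in the distribution, and every collision conserves momentum and energy, it is not evident that two given distributions can be joined at all. In this article we construct curves joining them, and we find the obstructions.

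The article is arranged as follows. Section \ref{sec:intro} gives a formal computation which predicts the answers, and then reviews earlier work. Section \ref{sec:prelim} defines the distances. Section \ref{sec:landau} treats the Landau distance (Theorem \ref{thm:landau}). Section \ref{sec:moves} estimates the Boltzmann distance along a few elementary curves, from which we assemble $(\dagger)$ in Section \ref{sec:talagrand} (Theorem \ref{thm:talagrand}). Section \ref{sec:converse} proves a converse and identifies the topology (Theorem \ref{thm:boltzmann}). Section \ref{sec:convex} concerns geodesic convexity (Corollary \ref{cor:convex}). One regularization argument is left to Appendix \ref{sec:appendix}.

\section{Introduction}\label{sec:intro}

\subsection{Formal computation of the cost of transport}

The computations in this subsection serve only as a guide. Consider a small mass $a$ of particles which we wish to absorb into a bulk of unit mass and temperature.

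For the Landau distance, particles move continuously. A particle of speed $R$ interacting with the bulk has mobility of order $R^{\gamma}$ in the radial direction. Slowing the mass down therefore costs a squared distance of order $aR^{2-\gamma}$. So $d_L$ should detect the moment of order $2-\gamma$ and ignore local regularity.

For the Boltzmann distance, particles jump. The mobility of a collision is the logarithmic mean of the pair densities $ff_*$ and $f'f'_*$ before and after it. Making the mass collide once with the bulk thus costs a squared distance of order
\[
a\Bigl(1+\log^+\frac{ff_*}{f'f'_*}\Bigr).
\]
If the mass forms a spike of large height $h$, this is $a\log h$, the entropy of the spike.

Suppose instead that the particles are very fast and carry a small energy $\tau$. They then contribute about $\tau$ to the relative entropy, and arbitrarily many generations of collisions may be needed to slow them down. However, the mass that passes through speed $R$ is at most $\tau/R^2$. The resulting cascade has length of order
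\[
\sum_{R\text{ dyadic},\ R\ge R_0}\Bigl(\frac{\tau}{R^2}\log\frac R\tau\Bigr)^{1/2}
\approx\Bigl(\frac{\tau}{R_0^2}\log\frac{R_0}\tau\Bigr)^{1/2},
\]
whatever the initial speed. We can stop at $R_0^2\approx\log(1/\tau)$, because below this speed the products are a small perturbation of the Maxwellian. The logarithms then cancel and the length is $\sqrt\tau$, in agreement with $(\dagger)$.

\subsection{Motivation and related work}

\subsubsection*{Nonlocal Wasserstein metrics}

Distances with a logarithmic mean mobility were introduced for Markov chains by Maas \cite{Maas}, among others, and for jump processes by Erbar \cite{Erbar14}. Our starting point is Warren's treatment \cite{Warren} of linear nonlocal diffusions. That work studies a measure together with its flux, and draws its estimates from the convexity and homogeneity of the action. We take three devices from it: bounding the flux by the action, passing to limits by lower semicontinuity, and differentiating the entropy after mollifying measure and flux together and adding a fixed background. Versions of these also appear in \cite{Erbar14,Erbar}. We prove them in the form we need.

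For linear jumps, Slep\v{c}ev and Warren \cite{SW} showed that finiteness and topology depend on the cost of spreading out a concentrated mass. In the collisional setting no reference measure is available to jump against. The collision partners must be drawn from the measure being transported, and they are displaced in turn.

\subsubsection*{Gradient flow structures for kinetic equations}

Erbar \cite{Erbar} constructed $W_B$, and Carrillo, Delgadino, Desvillettes and Wu \cite{CDDW} constructed $d_L$. Both are extended distances, finite along solutions of the corresponding equation. The authors of \cite[Section 2.3]{CDDW} record the finiteness of $d_L$ as an open question. They show that equality of momenta is necessary, as is equality of energies when $\gamma\le-2$. Recent variational treatments of the two equations include \cite{BBO,DH}. We know of no earlier finiteness criterion for either distance.

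Our criteria are necessary and sufficient whenever one of the two measures has a finite moment of order $2-\gamma$ (Landau), or finite entropy (Boltzmann with a bounded kernel). We do not classify pairs in which both measures lack this property.

\subsubsection*{Connections with Cercignani's conjecture}

Cercignani's conjecture asserts that Boltzmann's entropy production dominates a multiple of the relative entropy. It is the logarithmic Sobolev inequality of the geometry $W_B$, and the argument of Otto and Villani \cite{OV} would derive $(\dagger)$ from it at fixed energy. Villani \cite{Villani} proved the conjecture for kernels of quadratic growth, with a constant depending on the nondegeneracy of the measure. For Maxwell molecules and hard spheres it is false, as shown by Bobylev and Cercignani \cite{BC}.

Their counterexamples store energy at high speeds, which the equation releases slowly. The cascade above shows that this energy is nevertheless cheap to transport. Energy arriving from infinite speed is familiar from the solutions of Lu and Wennberg \cite{LW}, and from the large deviations of Kac's model \cite{Heydecker,BBBC}. The right-hand side of $(\dagger)$ is the static rate function of \cite{BBBC}.

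\section{Preliminaries}\label{sec:prelim}

\subsection{State space, entropy, collision kernel}

Write $\jb v=(1+|v|^2)^{1/2}$, $D_R=\{|v|\le R\}$ and $\zeta(v)=(1,v,|v|^2)$. We call $\int\zeta\,d\mu$ the \emph{invariants} of $\mu$, and we identify measures with their densities when these exist. As in \cite{Erbar,CDDW}, we bound the energy from above. After a translation and a dilation, the state space is
\[
\cX=\Bigl\{\mu\in\mathcal P(\R^3):\int v\,d\mu=0,\ \int|v|^2d\mu\le3\Bigr\}.
\]
It is narrowly compact. Let $\cS\subset\cX$ be the set where $\int|v|^2d\mu=3$.

Let $M_T$ be the centered Gaussian density with covariance $T\,\mathrm{Id}$, and $M=M_1$. A \emph{Maxwellian} is a positive multiple of a translate of some $M_T$. Set $\Ent(f)=\int f\log f$, with value $+\infty$ on measures without a density, and
\[
\cH(\mu)=\Ent(\mu)-\Ent(M),\qquad S(f)=\int f\log^+f .
\]
We have $\cH\ge0$ on $\cX$. On $\cS$ it is the relative entropy $\int M\,\Psi(f/M)$, where $\Psi(x)=x\log x-x+1$. We shall often use
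\begin{equation}\label{eq:log}
x\log^+(y/x)\le y\qquad(x,y\ge0).
\end{equation}
For instance, $y=e^{-|v|^2}$ gives $|S(f)-\Ent(f)|\le C+\int|v|^2f$.

Given $v,v_*\in\R^3$ and $\omega\in\mathbb S^2$, put $z=v-v_*$ and
\[
T_\omega(v,v_*)=(v',v'_*)=\bigl(v-(z\cdot\omega)\omega,\ v_*+(z\cdot\omega)\omega\bigr).
\]
This is an orthogonal involution of $\R^6$. We write $f_*,f',f'_*$ for the values of $f$ at $v_*,v',v'_*$, and $\bn\varphi=\varphi'+\varphi'_*-\varphi-\varphi_*$. The measure $d\omega$ has mass one. Finally, let
\[
\vartheta=\frac{|z\cdot\omega|}{|z|},\qquad b(z)=1-e^{-|z|^2},\qquad B_0=2\vartheta\, b(z).
\]

\begin{assumption}[Collision kernel]\label{assu}
The kernel $B(z,\omega)$ is a Borel function of $|z|$ and $|z\cdot\omega|$. For some constants $c,C>0$,
\begin{enumerate}
\item $cB_0\le B\le C\jb z$.
\end{enumerate}
In Section \ref{sec:converse} we shall also require
\begin{enumerate}
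\setcounter{enumi}{1}
\item $B\le C$;
\item $B\ge c\,\vartheta$.
\end{enumerate}
\end{assumption}

Condition (1) is always in force. It covers hard spheres, $B=|z\cdot\omega|$, and kernels comparable to $\jb z^\beta$ with $0\le\beta\le1$. The cutoff Maxwell kernels $B=1$ and $B=2\vartheta$ satisfy all three conditions. The notation $\lesssim$ hides constants which depend only on those in the assumption, or on $\gamma$, unless we say otherwise.

\subsection{The Boltzmann distance}

Let $\Lambda(x,y)=(x-y)/(\log x-\log y)$, extended by continuity. It is concave, 1-homogeneous and nondecreasing in each variable. Moreover
\begin{equation}\label{eq:mean}
\frac{x}{1+\log^+(x/y)}\le\Lambda(x,y)\le\frac{x+y}2,
\end{equation}
where the first inequality follows from $1-e^{-t}\ge t/(1+t)$.

\begin{defn}[\cite{Erbar}]
Let $\mu$ be a finite measure with finite second moment. On $\R^6\times\mathbb S^2$ put $\mu^1=B\,\mu\otimes\mu\otimes d\omega$, and let $\mu^2$ be its image under $(v,v_*,\omega)\mapsto(v',v'_*,\omega)$. A \emph{flux} is a finite signed measure $U$ on $\R^6\times\mathbb S^2$. Its \emph{action} is
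\[
\cA(\mu,U)=\frac14\int\frac{(dU/d\lambda)^2}{\Lambda(d\mu^1/d\lambda,\,d\mu^2/d\lambda)}\,d\lambda ,
\]
where $\lambda$ is any dominating measure and $0/0=0$. We say that $U$ \emph{produces} the signed measure $\varphi\mapsto\frac14\int\bn\varphi\,dU$.

A \emph{curve} is a narrowly continuous family $\mu_t$ with bounded second moments, together with a Borel family of fluxes with $\int\|U_t\|_{TV}dt<\infty$, such that
\[
\frac d{dt}\int\varphi\,d\mu_t=\frac14\int\bn\varphi\,dU_t\qquad(\varphi\in C_b(\R^3))
\]
in the sense of distributions. Its \emph{length} is $\int\cA(\mu_t,U_t)^{1/2}dt$. The distance $W_B(\mu,\nu)$ is the infimum of the lengths of curves in $\cX$ from $\mu$ to $\nu$.
\end{defn}

By reparametrization, $W_B^2$ is also the infimum of $\int_0^1\cA\,dt$. For nonnegative densities $f,g$ of any mass, let $\cW(f,g)$ be the infimum of the lengths of curves from $f$ to $g$ with constant invariants. Then $W_B\le\cW$ on $\cS$.

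\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item If $w\ge0$ is invariant under $T_\omega$, then $\int w\,d|U|\le2\cA(\mu,U)^{1/2}(\int w^2d\mu^1)^{1/2}$. In particular $\|\mu-\nu\|_{TV}\lesssim W_B(\mu,\nu)$.
\item Adding a fixed nonnegative density to a curve does not increase its action. Hence $\cW(f+k,g+k)\le\cW(f,g)$ for $k\ge0$ with finite mass and energy.
\item $\cW$ is unchanged when both densities are translated or multiplied by a positive constant. The dilation which takes $M_T$ to $M$ replaces $B$ by $B(\sqrt Tz,\omega)$. This kernel is at least $c_TB_0$, with $c_T$ independent of $T$ under Assumption \ref{assu}(3).
\item If $f_j\to f$ in $L^1$ and all have the same invariants, then $\cW(f_0,f)\le\sum_j\cW(f_j,f_{j+1})$.
\item If $B$ is continuous, then $W_B$ is narrowly lower semicontinuous on $\cX\times\cX$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from Cauchy--Schwarz and \eqref{eq:mean}, item (2) from the monotonicity of $\Lambda$, and item (3) from a change of variables. For (4), concatenate nearly optimal curves on intervals of length $2^{-j}$. By (1), the result is continuous in total variation at the final time.

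For (5), take curves $(\mu^n_t,U^n_t)$ in $\cX$ with $\int_0^1\cA\,dt$ bounded. By (1) they are uniformly H\"older continuous in total variation. Also by (1), the measures $|U^n_t|dt$ are tight and give mass $\lesssim|I|^{1/2}$ to any set $I$ of times. A subsequence therefore converges to a curve in $\cX$. Since $B$ is continuous and grows at most linearly, $(\mu^n_t)^1dt$ and $(\mu^n_t)^2dt$ converge narrowly. An integral functional of vector measures with a convex, 1-homogeneous, lower semicontinuous integrand is lower semicontinuous \cite[Theorem 2.38]{AFP}. This applies to $\int_0^1\cA\,dt$.
\end{proof}

We use two classical results for the bounded kernel $B_0$.

\begin{fact}[Spectral gap \cite{BM}]\label{fact:gap}
For $\varphi\in L^2(M)$,
\[
\min_{y\in\R^5}\int|\varphi-y\cdot\zeta|^2M\,dv\lesssim\int B_0MM_*|\bn\varphi|^2\,dv\,dv_*\,d\omega .
\]
\end{fact}

\begin{fact}[$H$-theorem \cite{Arkeryd,Lu}]\label{fact:H}
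For $f_0\in\cS$ of finite entropy, the equation
\[
\partial_tf=Q(f,f):=\int B_0(f'f'_*-ff_*)\,dv_*\,d\omega
\]
has a unique solution in $L^1$. It remains in $\cS$, and $\int_s^\infty\mathcal D(f_t)dt\le\cH(f_s)$, where
\[
\mathcal D(f)=\frac14\int B_0(ff_*-f'f'_*)\log\frac{ff_*}{f'f'_*}.
\]
\end{fact}

\subsection{The Landau distance}

Fix $\gamma\in[-4,0]$ and set $p=2-\gamma$. Let $\Pi(z)$ be the projection onto $z^\perp$, and
\[
\tn\varphi=|z|^{1+\gamma/2}\,\Pi(z)\bigl(\nabla\varphi(v)-\nabla\varphi(v_*)\bigr),
\]
with value zero when $z=0$.

\begin{defn}[\cite{CDDW}]
The distance $d_L$ is the infimum of $\int(\frac12\iint|V_t|^2d\mu_td\mu_t)^{1/2}dt$ over narrowly continuous curves $\mu_t$ in $\cX$ with the given endpoints, and Borel fields $V_t(v,v_*)$, such that
\[
\frac d{dt}\int\varphi\,d\mu_t=\frac12\iint\tn\varphi\cdot V_t\,d\mu_td\mu_t\qquad(\varphi\in C_c^\infty(\R^3)).
\]
\end{defn}

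\section{Finiteness of the Landau distance}\label{sec:landau}

We begin with the obstructions.

\begin{lem}\label{lem:moments}
If $d_L(\mu,\nu)<\infty$, then $\mu$ and $\nu$ have the same energy. Moreover the functional $m_p(\mu)=\bigl(1+\frac1p\int(\jb v^p-1)d\mu\bigr)^{1/2}$ satisfies $m_p(\nu)\le m_p(\mu)+Cd_L(\mu,\nu)$.
\end{lem}

\begin{proof}
Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $k\in\{2,p\}$ and $R\ge1$, put
\[
h(s)=\jb s^{k-2}\chi(s/R),\qquad\varphi_R(v)=\int_0^{|v|}h(s)s\,ds .
\]
Up to an additive constant $\varphi_R\in C_c^\infty$, and $1+\varphi_R$ is comparable to $\min(\jb v,R)^k$. Since $\Pi(z)v=\Pi(z)v_*$,
\[
|\tn\varphi_R|^2\le|z|^{2+\gamma}\,\bigl|h(|v|)-h(|v_*|)\bigr|^2\,|v_*|^2 .
\]

By symmetry suppose $|v_*|\le|v|$. If $|v|\le4R$, the difference of the values of $h$ is $\lesssim\jb v^{k-3}|z|$. Since $4+\gamma\ge0$ and $k+\gamma\le2$, we get
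\[
|\tn\varphi_R|^2\lesssim\jb v^{2k-2+\gamma}\jb{v_*}^2\le\jb v^k\jb{v_*}^2 .
\]
If $|v|>4R$, the difference vanishes unless $|v_*|\le2R$. In that case $|z|$ is comparable to $|v|$, and
\[
|\tn\varphi_R|^2\lesssim\jb v^{2+\gamma}\jb{v_*}^{2k-2}\le\jb v^2\jb{v_*}^k .
\]
Consequently $\iint|\tn\varphi_R|^2d\mu_td\mu_t\lesssim1+\int\varphi_Rd\mu_t$ along any curve in $\cX$.

For $k=p$, Cauchy--Schwarz shows that $(1+\int\varphi_Rd\mu_t)^{1/2}$ varies by at most $C$ times the length. Letting $R\to\infty$ gives the second claim. For $k=2$, we have $|\tn\varphi_R|^2\lesssim\jb v^2\jb{v_*}^2$, and $\tn\varphi_R=0$ on $D_R\times D_R$. So $\iint|\tn\varphi_R|^2d\mu_td\mu_t$ is bounded and tends to zero for every $t$. The first claim follows by dominated convergence.
\end{proof}

To construct curves we use random variables. A star denotes an independent copy of the whole probability space, and $\E_*$ is the expectation over that copy. By a \emph{control} we mean a random antisymmetric $3\times3$ matrix on the product space which is invariant under the exchange of the two copies.

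\begin{lem}\label{lem:lagrange}
Let $Y_t$ be a $C^1$ curve in $L^p$ with laws $\mu_t\in\cS$ and $\|Y_t\|_p\le L$. Suppose that $\dot Y_t=\E_*[A_t(Y_t-Y_{t*})]$ for controls $A_t$ which are continuous in $L^p$. Then $d_L(\mu_0,\mu_s)\le C_L\int_0^s\|A_t\|_pdt$.
\end{lem}

\begin{proof}
With $z=Y-Y_*$, the exchange symmetry gives
\[
\frac d{dt}\E\varphi(Y)=\frac12\E\bigl[(\nabla\varphi(Y)-\nabla\varphi(Y_*))\cdot Az\bigr].
\]
Since $Az\perp z$, we may take for $V$ the conditional expectation of $|z|^{-1-\gamma/2}Az$ given $(Y,Y_*)$. The inequalities of Jensen and H\"older give $\E|V|^2\le\E|A|^2|z|^{p-2}\le(2L)^{p-2}\|A\|_p^2$.
\end{proof}

Let $\delta(Y)=\min_{|e|=1}\|\Pi(e)Y\|_2$. This is a 1-Lipschitz function on $L^2$. If $Y$ has law in $\cS$ and covariance $\Sigma$, then $\delta(Y)^2$ is the least eigenvalue of $3-\Sigma$. The next lemma shows that when $\delta(Y)>0$, every velocity compatible with the conservation laws comes from a control. It may be seen as a dual counterpart of Desvillettes' entropy dissipation estimate \cite{Desvillettes}.

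\begin{lem}\label{lem:inverse}
Let $Y$ have law in $\cS$, with $\|Y\|_p\le L$ and $\delta=\delta(Y)>0$. Let $u\in L^p$ satisfy $\E u=0$ and $\E[u\cdot Y]=0$. Then there is a control $A$, depending continuously on $(Y,u)$, such that
\[
u=\E_*[A(Y-Y_*)],\qquad\|A\|_p\le C_L\delta^{-4}\|u\|_p .
\]
\end{lem}

\begin{proof}
The operator $P\xi=\E_*[(Y\cdot Y_*)\xi_*]$ is symmetric and nonnegative on vector-valued $L^2$. It maps $L^2$ boundedly into the centered elements of $L^p$, and $PY=\Sigma Y$. Put $\xi=(3-\Sigma+P)^{-1}u$, so that $\|\xi\|_2\le\delta^{-2}\|u\|_2$.

From $(3-\Sigma)\xi=u-P\xi$ we obtain $\E\xi=0$ and $\|\xi\|_p\le C_L\delta^{-4}\|u\|_p$. From $(3-\Sigma+P)Y=3Y$ we obtain $3\E[\xi\cdot Y]=\E[u\cdot Y]=0$.

Write $x\wedge y=x\otimes y-y\otimes x$ and set $A=Y_*\wedge\xi+Y\wedge\xi_*$. As $Y$ and $\xi$ are centered,
\[
\E_*[(Y_*\wedge\xi)(Y-Y_*)]=(3-\Sigma)\xi,\qquad
\E_*[(Y\wedge\xi_*)(Y-Y_*)]=P\xi-\E[\xi\cdot Y]\,Y .
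\]
The sum of these is $u$.
\end{proof}

Let $\cS_p$ consist of the measures in $\cS$ with a finite moment of order $p$, and let $W_p$ be the usual Wasserstein distance.

\begin{thm}[Finiteness and topology of $d_L$]\label{thm:landau}
Let $\gamma\in[-4,0]$, $p=2-\gamma$, $\mu\in\cS_p$ and $\nu\in\cX$. Then $d_L(\mu,\nu)<\infty$ if and only if $\nu\in\cS_p$. In that case
\[
d_L(\mu,\nu)\le C_L\,W_p(\mu,\nu)^{1/5},
\]
where $L^p$ bounds the two moments of order $p$. The distances $d_L$ and $W_p$ induce the same topology on $\cS_p$.
\end{thm}

\begin{proof}
\emph{Step 1: nearby measures.} Let $Y,Z$ have laws $\mu,\nu\in\cS_p$, and suppose that $\varepsilon=\|Y-Z\|_p$ is less than a small absolute constant. Since $\delta(Y)$ may vanish, we first make it positive.

Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of the covariance of $Y$, so that $\lambda_1\ge1$. Let $J$ generate the rotations in the plane of the first two eigenvectors. Take a fair random sign $\eta$ independent of $(Y,Z)$, and put
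\[
Y_\theta=e^{\theta\eta J}Y,\qquad Z_\theta=e^{\theta\eta J}Z .
\]
Both are centered conditionally on $\eta$. Hence both are driven by the bounded control $A=(\eta+\eta_*)J$. By Lemma \ref{lem:lagrange}, their laws are within $C_L\theta$ of $\mu$ and $\nu$ respectively.

The covariance of $Y_\theta$ has eigenvalues
\[
\lambda_1\cos^2\theta+\lambda_2\sin^2\theta,\qquad\lambda_1\sin^2\theta+\lambda_2\cos^2\theta,\qquad\lambda_3 .
\]
Thus $\delta(Y_\theta)\ge\sin\theta$ for $\theta\le\pi/4$. Take $\theta=\varepsilon^{1/5}$. Join $Y_\theta$ to $Z_\theta$ by the segment between them, rescaled to have $L^2$ norm $\sqrt3$. Along this path $\delta\ge\sin\theta-\varepsilon\ge\theta/2$, and the velocity has $L^p$ norm at most $C_L\varepsilon$. Lemmas \ref{lem:lagrange} and \ref{lem:inverse} give
\[
d_L(\mu,\nu)\le C_L(\theta+\varepsilon\theta^{-4})=2C_L\varepsilon^{1/5}.
\]

\emph{Step 2: arbitrary measures in $\cS_p$.} Take $Y$ and $Z$ independent. The rescaled segment between them is bounded and Lipschitz in $L^p$, with constants depending on $L$. We cut it into $C_L$ pieces to which Step 1 applies, and obtain $d_L(\mu,\nu)\le C_L$. Together with Step 1 this proves the H\"older estimate.

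\emph{Step 3: the converse.} Necessity of $\nu\in\cS_p$ is Lemma \ref{lem:moments}. The same lemma shows that $d_L$-convergence implies convergence of $\int\jb v^pd\mu$. It also implies narrow convergence, because $|\tn\varphi|\le C_\varphi\jb z$ for $\varphi\in C_c^\infty$. These two properties together are equivalent to $W_p$-convergence.
\end{proof}

\begin{rem*}
By dilation the theorem applies at every positive energy, and by Lemma \ref{lem:moments} a Dirac mass is at infinite distance from all other measures. For $\gamma=0$, finiteness is therefore equivalent to equality of the invariants. For $\gamma<0$ there are smooth densities in $\cS$ of finite entropy at infinite distance from $M$, so $(\dagger)$ has no analogue for $d_L$.
\end{rem*}

\section{Elementary curves for the Boltzmann distance}\label{sec:moves}

All densities in this section have finite mass and energy.

\subsection{One collision}

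We use two probability densities for $\omega$:
\[
\alpha_1=2\vartheta,\qquad\alpha_2=4\vartheta\,1_{\{1/4\le\vartheta^2\le3/4\}} .
\]
Under $\alpha_1$ the direction $\sigma$ of $v'-v'_*$ is uniform on $\mathbb S^2$. Under $\alpha_2$ it is uniform on the band $|\sigma\cdot z|\le|z|/2$. In either case $v'$ and $v'_*$ have the same law given $(v,v_*)$.

Let $\Phi\in L^1(\R^6)$ have marginals $\Phi_1,\Phi_2$, and define the outgoing density $\Gamma_i\Phi$ by
\[
\int\varphi\,\Gamma_i\Phi=\int(\varphi'+\varphi'_*)\,\Phi\,\alpha_i\,dv\,dv_*\,d\omega .
\]
The flux $4\Phi\alpha_i$ produces $\Gamma_i\Phi-\Phi_1-\Phi_2$. This function has zero invariants if $\Phi$ has a finite second moment. Since $B\gtrsim b\,\alpha_i$,
\begin{equation}\label{eq:action}
\cA(f,4\Phi\alpha_i)\lesssim\int\frac{\Phi^2\alpha_i}{b\,\Lambda(ff_*,f'f'_*)} .
\end{equation}

\begin{lem}\label{lem:step}
Let $r,g\ge0$ with $r+g\le f$, and let $\kappa>0$. Suppose that
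\[
0\le\Phi\le\kappa^{-1}b\,rg_*,\qquad\Phi_1\le r,\qquad\Phi_2\le g/2 .
\]
Put $q=\Gamma_i\Phi$ and $\tilde f=f-\Phi_1-\Phi_2+q$, so that $\tilde f\ge q+g/2$. Then, for $\rho=1$ and for $\rho=M$,
\[
\cW(f,\tilde f)^2\lesssim\frac1\kappa\left[\iint\Phi\Bigl(1+\log^+\frac{rg_*}{\rho\rho_*}\Bigr)+\int q\log^+\frac\rho{\tilde f}\right].
\]
\end{lem}

\begin{proof}
Use $f_t=(1-t)f+t\tilde f$ with the constant flux $4\Phi\alpha_i$. We have $f_t\ge(1-t)r+g/2$ and $f_t\ge t\tilde f$. So the logarithmic mean in \eqref{eq:action} is at least $\Lambda\bigl(\frac{1-t}2rg_*,\,t^2\tilde f'\tilde f'_*\bigr)$. By \eqref{eq:mean} and $\rho\rho_*=\rho'\rho'_*$, the action is at most a constant times
\[
\frac1{\kappa(1-t)}\int\Phi\alpha_i\Bigl(1+2\log\frac1t+\log^+\frac{rg_*}{\rho\rho_*}
+\log^+\frac{\rho'}{\tilde f'}+\log^+\frac{\rho'_*}{\tilde f'_*}\Bigr).
\]
Now take the square root and integrate in $t$.
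\end{proof}

\subsection{The cascade}

A \emph{bath} with constants $\kappa\in(0,1]$ and $G\ge1$ is a function $0\le g\le G1_{D_3}$ with $\int g\ge2\kappa$. We call $r\in L^1$ \emph{admissible} if $b*g\ge\kappa$ on $\{r\ne0\}$. This is automatic if $r$ vanishes on $D_{200}$. For admissible $r$ define
\[
\Phi^r(v,v_*)=\frac{r(v)\,b(z)\,g(v_*)}{(b*g)(v)},\qquad Kr=\Gamma_2\Phi^r .
\]
In words, every particle of $r$ collides once with a partner from the bath. We have $\Phi^r_1=r$, $|\Phi^r_2|\le\kappa^{-1}\|r\|_1g$ and $\int Kr=2\int r$. For $r\ge0$, conservation of energy gives
\begin{equation}\label{eq:energy}
\int|v|^2Kr\le\int(|v|^2+9)\,r .
\end{equation}

\begin{lem}\label{lem:kernel}
The operator $K$ has a nonnegative kernel bounded by $CG/\kappa$. A particle at $v$ contributes to $Kr(w)$ only if
\[
\tfrac12|v|-5\le|w|\le\tfrac{\sqrt3}2|v|+6 .
\]
For $|v|\ge200$ this implies $3\le|w|\le\frac9{10}|v|$.
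\end{lem}

\begin{proof}
Fix $v$, and write $z=y\omega+z^\perp$ with $z^\perp\perp\omega$. Then $v'=v-y\omega$, and $|z^\perp|\le\sqrt3|y|$ on the support of $\alpha_2$. For $\varphi\ge0$, integration in $z^\perp$ gives
\[
\iint\varphi(v')g_*\alpha_2\,dv_*\,d\omega\lesssim G\iint\varphi(v-y\omega)\,y^2\,dy\,d\omega\lesssim G\int\varphi .
\]
The bounds on the support follow from $|v_*|\le3$ and $|v'_*-v_*|=\vartheta|z|$. Since $v'$ and $v'_*$ have the same law, both conclusions apply to both particles.
\end{proof}

\begin{prop}[Cascade]\label{prop:cascade}
Let $g$ be a bath, let $r\ge0$ be bounded, and let $r+g\le f$. Suppose that $R\ge200$ and $\int|v|^2r\le aR^2$, with $0<a\le\kappa/50$. Then there is a density $\tilde f=f-r+\tilde r-\tilde g$ such that
\[
0\le\tilde r\le\Bigl(r+\frac{CGa}\kappa\Bigr)1_{D_R},\qquad\int\tilde r\le\int r+11a,\qquad0\le\tilde g\le\frac{11a}\kappa\,g,
\]
and
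\[
\cW(f,\tilde f)^2\lesssim\frac a\kappa\log\frac{R(G+\|r\|_\infty)}a .
\]
If $B\gtrsim\jb z^\beta B_0$ with $\beta>0$, the last bound improves by a factor $R^{-\beta}$.
\end{prop}

\begin{proof}
Let $\chi=1_{\{|v|>R\}}$, $R_j=(10/9)^jR$ and $I_j=\{R_j<|v|\le R_{j+1}\}$. We let every particle outside $D_R$ collide, and likewise all its descendants outside $D_R$. The density of colliding particles is
\[
h=\sum_{n\ge0}(\chi K)^n\chi r,\qquad\text{so that}\qquad h=\chi(r+Kh).
\]
Put $h_j=h1_{\{|v|>R_j\}}$. The state reached when all collisions above speed $R_j$ have taken place is
\[
f_j=f-r+r_j-\Phi^{h_j}_2,\qquad r_j=(r+Kh_j)1_{D_{R_j}} .
\]
By Lemma \ref{lem:kernel}, particles of speed at most $R_{j+1}$ have their products in $D_{R_j}$. Therefore $r_j=r-h_j+Kh_j$, and $h=r_{j+1}$ on $I_j$.

\emph{Step 1: the mass in each shell.} Suppose first that $r$ has compact support, so that the sum defining $h$ is finite. Let $\psi=|v|^2-9$. By \eqref{eq:energy}, $\int\psi Kh_{j+1}\le\int\psi h_{j+1}$. The function $\chi r-h_{j+1}+Kh_{j+1}$ is nonnegative, vanishes where $\psi<0$, and equals $h$ on $I_j$. Hence $\int_{I_j}\psi h\le\int\psi\chi r\le aR^2$, and
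\begin{equation}\label{eq:shell}
\int_{I_j}h\le a_j:=2a\,(9/10)^{2j},\qquad\int h\le11a .
\end{equation}
Also, each $f_j$ has the invariants of $f$. The functions $h$, $r_j$ and $\Phi_2^{h_j}$ depend linearly and monotonically on $r$. So these conclusions extend to general $r$ by monotone convergence.

It follows that $Kh\le CGa/\kappa$, that $\Phi_2^{h}\le11ag/\kappa\le g/4$, and that $f_j\to f$ in $L^1$. We take $\tilde r=r_0$ and $\tilde g=\Phi^h_2$.

\emph{Step 2: the cost of each shell.} We have $f_{j+1}\ge h1_{I_j}+g/2$. Lemma \ref{lem:step} therefore applies to the functions $h1_{I_j}$ and $g/2$, with constant $\kappa/2$ and $\Phi=\Phi^{h1_{I_j}}$. It leads from $f_{j+1}$ to $f_j$.

We use $\rho=1$. The outgoing density $q$ has mass at most $2a_j$ and is supported in $D_{R_j}$. Thus \eqref{eq:log} with $y=a_j/R_j^3$ gives $\int q\log^+(1/q)\lesssim a_j\log(R_j/a_j)$. Since $h\le\|r\|_\infty+CG$,
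\[
\cW(f_{j+1},f_j)^2\lesssim\frac{a_j}\kappa\Bigl(j+\log\frac{R(G+\|r\|_\infty)}a\Bigr).
\]
Summing the square roots and using Lemma \ref{lem:basic}(4) proves the estimate. All the collisions used have $|z|\ge R/2$, which gives the improvement through \eqref{eq:action}.
\end{proof}

\begin{cor}\label{cor:remove}
Let $g$ be a bath, let $r\ge0$ be admissible, and let $r+g\le f$. Suppose that $\int(1+|v|^2/200^2)r\le a\le\kappa/100$. Then there is a density $\tilde f=f-r+\tilde r-\tilde g$ with
\[
0\le\tilde r\lesssim\frac{Ga}\kappa1_{D_{200}},\qquad0\le\tilde g\lesssim\frac a\kappa\,g,\qquad
\cW(f,\tilde f)^2\lesssim\frac1\kappa\Bigl(S(r)+a\log\frac Ga\Bigr).
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:step} to $\Phi^r$ with $\rho=M$. Its first integral is $\lesssim\int r(\jb v^2+\log^+r+\log G)$. Its second integral is at most $2a\log(1/a)+a$, by \eqref{eq:log} with $y=aM$. Now $Kr\lesssim Ga/\kappa$, and $\int|v|^2Kr\le200^2a$ by \eqref{eq:energy}. It remains to apply Proposition \ref{prop:cascade} to $Kr$, with the bath $g/2$ and $R=200$.
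\end{proof}

\subsection{Curves in the presence of a Maxwellian}

Write $\|f\|_M^2=\int f^2/M$. The first lemma is the argument of Otto and Villani \cite{OV}, used where the equation does converge exponentially.

\begin{lem}\label{lem:near}
There is $\delta_0>0$ such that $\cW(f,M)\lesssim\|f-M\|_M$ for all $f\in\cS$ with $\|f-M\|_M\le\delta_0$. The constant depends on $B$ only through its lower bound.
\end{lem}

\begin{proof}
Composition with $T_\omega$ is an isometry of $L^2(1/MM_*)$, and taking a marginal is a contraction from this space to $L^2(1/M)$. As $B_0\le2$, the bilinear operator $Q$ is bounded on $L^2(1/M)$.

Let $f_t$ be the solution from Fact \ref{fact:H} starting at $f$, and $x(t)=\|f_t-M\|_M$. By Fact \ref{fact:gap}, $(x^2)'\le-cx^2+Cx^3$. So $x(t)\le e^{-ct/4}x(0)$ if $\delta_0$ is small.

The solution is a curve with flux $B_0(ff_*-f'f'_*)$, whose action is $\lesssim\mathcal D(f_t)$. Its length on $[n,n+1]$ is therefore $\lesssim\cH(f_n)^{1/2}\le x(n)$. Now sum over $n$.
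\end{proof}

\begin{lem}\label{lem:seed}
The following hold for all sufficiently small $\delta>0$.
\begin{enumerate}
\item Let $E\subset\R^3$ and $y\in\R^5$ satisfy $\int_{E^c}M\le\delta$ and $|y|\le\sqrt\delta$. Then there is a function $0\le k\le2M1_E$ with $\int\zeta k=\int\zeta M-y$ and $\|k-M\|_M\lesssim\sqrt\delta$.
\item Let $u\ge0$ be a nonzero element of $L^1$. There is a Maxwellian $N\le\delta M$ such that every $\tilde u\ge0$ in some $L^1$ neighborhood of $u$ dominates a density $k$ with $\cW(k,N)\le C_N\sqrt\delta$. Under Assumption \ref{assu}(3), $C_N$ does not depend on $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $k=M1_E(1+1_{D_1}\,x\cdot\zeta)$, where $x\in\R^5$ solves
\[
\Bigl(\int_{E\cap D_1}M\,\zeta\otimes\zeta\Bigr)x=\int_{E^c}M\zeta-y .
\]
The matrix is uniformly invertible for small $\delta$. The right-hand side is $O(\sqrt\delta)$ by Cauchy--Schwarz.

(2) Choose $c>0$ such that $\{u\ge c\}$ has positive measure, and center $N$ at a point of density of this set. Take first the temperature and then the mass of $N$ small. Then $N\le\min(\delta M,c/3)$ and $\int_{\{u<3N\}}N\le\frac\delta2\int N$.

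If $\|\tilde u-u\|_1\le\frac\delta2\int N$, it follows that $\int_{\{\tilde u<2N\}}N\le\delta\int N$. Use Lemma \ref{lem:basic}(3) to transform $N$ into $M$. Then apply (1) with $E=\{\tilde u\ge2N\}$ and $y=0$, followed by Lemma \ref{lem:near}.
\end{proof}

Once a Maxwellian is present, however small, any compactly supported rearrangement of finite entropy becomes possible.

\begin{lem}\label{lem:linear}
Let $N$ be a Maxwellian. Let $f_0,f_1\ge N$ have the same invariants, and suppose that $s=f_1-f_0$ is supported in $D_R$. Then
\[
\cW(f_0,f_1)^2\le C_{N,R}\bigl(\|s\|_1+\|s\|_1^2+S(|s|)\bigr).
\]
\end{lem}

\begin{proof}
In this proof constants depend on $N$ and $R$. We use $f_t=f_0+ts$. It satisfies $f_t\ge N$ and $f_t\ge\tau|s|$, where $\tau=\min(t,1-t)$. The function $g=N1_{D_3}$ is a bath, and for small $\kappa$ every function is admissible for it.

The flux $-4\Phi^s\alpha_2$ produces $s-q$, where $q=Ks-\Phi^s_2$. The logarithmic mean in \eqref{eq:action} is at least $\Lambda(\tau|s|g_*,NN_*)$. By \eqref{eq:mean}, the action of this flux is
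\[
\lesssim\frac1\tau\int|s|\Bigl(1+\log^+\frac{|s|}N\Bigr)\lesssim\frac{\|s\|_1+S(|s|)}\tau .
\]

The remainder $q$ has zero invariants. By Lemma \ref{lem:kernel} it is supported in a fixed ball and satisfies $|q|\lesssim\|s\|_1$. Fact \ref{fact:gap}, rescaled to $N$, gives
\[
\Bigl|\int q\varphi\Bigr|^2\lesssim\|s\|_1^2\int BNN_*|\bn\varphi|^2\qquad(\varphi\in C_b).
\]
By the Riesz representation theorem, $q$ is produced by a flux $U$ with $\int U^2/(BNN_*)\lesssim\|s\|_1^2$. Since $f_t\ge N$, this also bounds $\cA(f_t,U)$.

The sum of the two fluxes produces $s$. The claim follows because $\cA^{1/2}$ is subadditive in the flux and $\tau^{-1/2}$ is integrable.
\end{proof}

\section{The Talagrand inequality}\label{sec:talagrand}

\begin{thm}[Talagrand inequality for $W_B$]\label{thm:talagrand}
Under Assumption \ref{assu}(1), there is a constant $C$ such that
\[
W_B(\mu,M)^2\le C\,\cH(\mu)\qquad\text{for all }\mu\in\cX .
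\]
For $\mu\in\cS$ the same bound holds for $\cW$, that is, with curves which conserve energy.
\end{thm}

\begin{proof}
We may suppose that $\mu=f$ and $0<H:=\cH(f)<\infty$. Until Step 5 we assume $f\in\cS$. Step 1 treats $H$ below a small absolute constant. Steps 2--4 show that always $\cW(f,M)^2\lesssim1+H$, which covers the other values of $H$.

\emph{Step 1: small entropy.} By Pinsker's inequality, $g=\min(f,M)1_{D_3}$ is a bath with $G=1$ and an absolute constant $\kappa$, and every function is admissible for it. Let $r=(f-2M)^+$, so that $r+g\le f$. Pointwise comparison with $\Psi$ gives
\begin{equation}\label{eq:small}
\int r\Bigl(1+\log^+\frac fM\Bigr)+\|\min(f,2M)-M\|_M^2+\int_{\{f<M/2\}}M\lesssim H .
\end{equation}

Apply Lemma \ref{lem:step} to $\Phi^r$ with $\rho=M$. We arrive at
\[
\tilde f=\min(f,2M)-\Phi_2^r+Kr\ \ge\ \tfrac12\min(f,M)+Kr .
\]
The first integral in that lemma is $\lesssim H$ by \eqref{eq:small}. The integrand of the second is at most $(\log4)Kr$ where $f\ge M/2$, and at most $M$ elsewhere by \eqref{eq:log}. So $\cW(f,\tilde f)^2\lesssim H$.

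Split $r=r_1+r_2$, where $r_2$ is the restriction of $r$ to $\{f>Me^{|v|^2/16}\}$. We have $r_1\lesssim e^{-7|v|^2/16}$ and $\frac7{16}\cdot\frac43>\frac12$. Hence Lemma \ref{lem:kernel} yields
\[
Kr_1(w)\lesssim\int_{\frac{\sqrt3}2|v|+6\ge|w|}e^{-7|v|^2/16}dv\lesssim M(w).
\]
It follows that $\|Kr_1\|_M^2\lesssim\int Kr_1\lesssim H$.

For the other part, \eqref{eq:small} gives $\int\jb v^2r_2\lesssim H$. So $\|Kr_2\|_\infty+\int\jb v^2Kr_2\lesssim H$. Apply Proposition \ref{prop:cascade} to the part $Kr_2$ of $\tilde f$, with the bath $g/2$ and
\[
R^2=2\log(1/H),\qquad a=CH/R^2 .
\]
The squared distance travelled is $\lesssim a\log(R/a)\lesssim H$. We reach
\[
\hat f=\min(f,2M)-\Phi^r_2-\tilde g+Kr_1+\tilde r .
\]
Here $\Phi_2^r+\tilde g\lesssim HM$, $\tilde r\lesssim H1_{D_R}$ and $\int\tilde r\lesssim H$. Therefore $\|\tilde r\|_M^2\lesssim H^2e^{R^2/2}=H$. Altogether $\|\hat f-M\|_M^2\lesssim H$, and Lemma \ref{lem:near} completes this step.

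\emph{Step 2: reduction to compact support.} Now let $H$ be arbitrary, and recall that $S(f)\lesssim1+H$. Put $\log G=1+6S(f)$ and $g=f1_{D_3\cap\{f\le G\}}$. By Markov's inequality $\int g\ge1-\frac13-\frac16$, so $g$ is a bath with $\kappa=1/4$.

Corollary \ref{cor:remove} applies to $r=f1_{\{|v|>200\}}$ with $a=6/200^2$. It gives $f_1\in\cS$ supported in $D_{200}$, with $f_1\le f+CG$. Consequently
\[
\cW(f,f_1)^2+S(f_1)\lesssim1+H .
\]

\emph{Step 3: creating a regular part.} Let $u\in\cS$ have finite entropy. Apply Lemma \ref{lem:step} with $r=g=u/2$, $\Phi=\frac18b\,uu_*$, $i=1$ and $\rho=M$. The resulting density $\tilde u$ satisfies $\cW(u,\tilde u)^2\lesssim1+\cH(u)$.

Moreover $\tilde u\le u+u^\sharp$, where $u^\sharp$ is the law of $v'$ when $(v,v_*,\omega)$ has density $uu_*\alpha_1$. Collisions preserve $M\otimes M$, so the pair $(v',v'_*)$ has relative entropy at most $2\cH(u)$. Both its marginals are $u^\sharp$, whence $\cH(u^\sharp)\le\cH(u)$ by superadditivity. Thus $S(\tilde u)\lesssim1+S(u)$.

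Perform this operation twice, passing from $f_1$ to $f_2$ to $f_3$. Then $f_3$ is supported in $D_{400}$, and $\cW(f,f_3)^2+S(f_3)\lesssim1+H$. Furthermore
\[
f_2\ge u_1:=\tfrac18\Gamma_1\bigl(1_{\{|z|\ge1\}}\,b\,f_1\otimes f_1\bigr),\qquad
f_3\ge u_2:=\tfrac18\Gamma_1(b\,u_1\otimes u_1).
\]
We claim that $u_2$ lies in a compact subset of $L^1\setminus\{0\}$ which does not depend on $f$.

Under $f_1\otimes f_1$ we have $|z|\le400$, and the mean of $|z|^2$ is $6$. So the mass of $u_1$ is bounded below. Now $u_1$ is a mixture of uniform measures on spheres of radius at least $1/2$. Each of these gives mass at most $1/4$ to any ball of radius $1/4$. Hence the mass of $u_2$ is bounded below as well.

The same description of $u_1$ gives $|\hat u_1(\xi)|\lesssim\jb\xi^{-1}$. Write $b(z)=\int e^{ix\cdot z}d\varpi(x)$, where $\varpi$ is the difference of $\delta_0$ and a Gaussian measure. Bobylev's identity \cite{Bobylev}, with $\xi^\pm=(\xi\pm|\xi|\sigma)/2$ and $d\sigma$ normalized, gives
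\[
\hat u_2(\xi)=\frac14\iint\hat u_1(\xi^+-x)\,\hat u_1(\xi^-+x)\,d\sigma\,d\varpi(x).
\]
Therefore
\[
|\hat u_2(\xi)|\lesssim\int\jb x^2d|\varpi|(x)\int\frac{d\sigma}{|\xi^+||\xi^-|}\lesssim|\xi|^{-2}.
\]
So $u_2$ is bounded in the Sobolev space $H^{1/4}(\R^3)$ and supported in $D_{400}$. The claim follows from Rellich's theorem.

\emph{Step 4: reaching the Maxwellian.} Fix a small absolute constant $\delta$. Cover the compact set of Step 3 by finitely many of the neighborhoods in Lemma \ref{lem:seed}(2). We obtain a Maxwellian $N\le\delta M$ from a fixed finite list, and $k\le f_3$ with $\cW(k,N)\lesssim1$. Put $f_4=f_3-k+N$. By Lemma \ref{lem:basic}(2), $\cW(f_3,f_4)\lesssim1$.

Next apply Lemma \ref{lem:seed}(1) with $E$ a large fixed ball and $y=\int\zeta N$. It gives a bounded, compactly supported $\tilde k$ such that $f_5=\tilde k+N$ lies in $\cS$ and $\|f_5-M\|_M\lesssim\sqrt\delta$. Lemma \ref{lem:linear} gives $\cW(f_4,f_5)^2\lesssim1+H$, and Lemma \ref{lem:near} gives $\cW(f_5,M)\lesssim1$. This proves the theorem on $\cS$.

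\emph{Step 5: lower energy.} Let $f\in\cX\setminus\cS$. Choose $\theta_n=O(1/n)$ such that $f^n=(1-\theta_n)f+\theta_nM_n$ belongs to $\cS$. Then $f^n\to f$ in $L^1$, and $\limsup\cH(f^n)\le H$ by convexity. The kernel $B_0$ is continuous, so Lemma \ref{lem:basic}(5) gives
\[
W_B(f,M)^2\lesssim W_{B_0}(f,M)^2\le\liminf_nW_{B_0}(f^n,M)^2\lesssim H.\qedhere
\]
\end{proof}

\section{Finiteness and topology of the Boltzmann distance}\label{sec:converse}

For bounded kernels the distance also controls the entropy. Let $m$ be the probability density proportional to $\jb v^{-6}$.

\begin{prop}\label{prop:entropy}
Suppose that $B$ is bounded. For each $\epsilon\in(0,1]$ there is $C_\epsilon$ such that, for all $\mu,\nu\in\cX$,
\[
\bigl(\Ent(\mu+\epsilon m)+C_\epsilon\bigr)^{1/2}\le\bigl(\Ent(\nu+\epsilon m)+C_\epsilon\bigr)^{1/2}+C\,W_B(\mu,\nu).
\]
\end{prop}

Formally, the squared gradient of the entropy at $u$ is the entropy production $\frac12\int Buu_*\log(uu_*/u'u'_*)$. If $u\ge\epsilon m$, the denominator is harmless and this is at most a multiple of $\Ent(u)+C_\epsilon$. Adding $\epsilon m$ to a curve does not lengthen it, so the proposition is to be expected. The proof is in Appendix \ref{sec:appendix}.

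\begin{thm}[Finiteness and topology of $W_B$]\label{thm:boltzmann}
Under Assumption \ref{assu}(1--2), every $\mu\in\cX$ satisfies
\[
c\,\cH(\mu)-C\le W_B(\mu,M)^2\le C\,\cH(\mu).
\]
In particular, if $\nu\in\cX$ has finite entropy, then $W_B(\mu,\nu)<\infty$ if and only if $\mu$ has finite entropy.

Suppose also Assumption \ref{assu}(3), and let $f_n,f\in\cS$ have finite entropy. Then $W_B(f_n,f)\to0$ if and only if $f_n\to f$ in $L^1$ and $\cH(f_n)\to\cH(f)$.
\end{thm}

\begin{proof}
\emph{Step 1: lower bounds.} For $x\ge0$ and $y>0$, superadditivity and convexity give
\[
y\log y\le(x+y)\log(x+y)-x\log x\le y(x+y).
\]
So for probability measures, $\Ent(\mu+\epsilon m)$ and $\Ent(\mu)$ are finite together, and they differ by at most $C\epsilon\log(2/\epsilon)$.

Proposition \ref{prop:entropy} with $\epsilon=1$ and $\nu=M$ now gives the lower bound. The upper bound is Theorem \ref{thm:talagrand}. The proposition also shows that $\Ent$ is a uniform limit of $W_B$-continuous functions on its domain, hence $W_B$-continuous there. Finally, $W_B$-convergence implies $L^1$ convergence by Lemma \ref{lem:basic}(1).

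\emph{Step 2: convergence in $W_B$.} Suppose that $f_n\to f$ in $L^1$ and $\cH(f_n)\to\cH(f)$. By Scheff\'e's lemma, $|v|^2f_n$ and $M\Psi(f_n/M)$ converge in $L^1$. Set $s_n=f_n-f$. The generalized dominated convergence theorem gives
\[
\int\jb v^2|s_n|+S(|s_n|)\to0 .
\]

Fix a small $\delta$, and let $N$ be given by Lemma \ref{lem:seed}(2) for $u=f$. For large $n$ there is $k_n\le\min(f,f_n)$ with $\cW(k_n,N)\lesssim\sqrt\delta$. Put $l_n=\min(f,f_n)-k_n$. By Lemma \ref{lem:basic}(2), $f_n$ and $f$ are within $C\sqrt\delta$ of
\[
l_n+N+s_n^+\qquad\text{and}\qquad l_n+N+s_n^-
\]
respectively. Apply Corollary \ref{cor:remove} to $r=s_n^\pm$, with the bath $\frac12N1_{D_3}$. At a cost tending to zero, we obtain two densities in $\cS$ which dominate $N/2$. Their difference is supported in $D_{200}$ and tends to zero uniformly. By Lemma \ref{lem:linear} their distance tends to zero.

Hence $\limsup_n\cW(f_n,f)\lesssim\sqrt\delta$. Since $\delta$ is arbitrary, the proof is complete.
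\end{proof}

\section{Failure of geodesic convexity}\label{sec:convex}

We say that $\cH$ is \emph{$\lambda$-convex} on $(\cX,W_B)$ if any two measures of finite entropy are joined by a constant speed geodesic along which
\[
\cH(\mu_t)\le(1-t)\cH(\mu_0)+t\cH(\mu_1)-\tfrac\lambda2t(1-t)W_B(\mu_0,\mu_1)^2 .
\]
This is the usual hypothesis for deriving contraction estimates from a gradient flow structure.

\begin{cor}\label{cor:convex}
Under Assumption \ref{assu}(1), there is $\lambda_0>0$ such that $\cH$ is not $\lambda$-convex for any $\lambda>-\lambda_0$. If $B\gtrsim\jb z^\beta B_0$ for some $\beta\in(0,1]$, as for hard spheres, then $\cH$ is not $\lambda$-convex for any $\lambda\in\R$.
\end{cor}

\begin{proof}
\emph{Step 1: cold Maxwellians are critical points.} Fix $T<1$ and let $w=W_B(M_T,\mu)$. We claim that
\begin{equation}\label{eq:slope}
\cH(M_T)-\cH(\mu)\le o(w)\qquad\text{as }w\to0 .
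\end{equation}
Put $\varphi=\log(M_T+w^2m)$, so that $|\varphi|\le C_T(\log(1/w)+\log\jb v)$. Clearly $\Ent(M_T)\le\int\varphi M_T$, while Jensen's inequality gives $\Ent(\mu)\ge\int\varphi\,d\mu-w^2$.

Join $M_T$ to $\mu$ by a curve of length at most $2w$. By truncation and Lemma \ref{lem:basic}(1) we may use $\varphi$ as a test function, and
\[
\cH(M_T)-\cH(\mu)\le w^2+w\sup_t\Bigl(\int B|\bn\varphi|^2\,d\mu_t\,d\mu_t\,d\omega\Bigr)^{1/2}.
\]
The integrand is at most $C_T\log^2(1/w)(\jb v\jb{v_*})^{3/2}$, and $\|\mu_t-M_T\|_{TV}\lesssim w$. By H\"older's inequality and the energy bound, replacing $\mu_t$ with $M_T$ changes the integral by $O(w^{1/4}\log^2(1/w))$. After this replacement the integral tends to zero by dominated convergence, because $\bn\varphi=\bn\log(1+w^2m/M_T)$. This proves \eqref{eq:slope}.

If $\cH$ is $\lambda$-convex, apply \eqref{eq:slope} along a geodesic from $M_T$ to $M$ and let $t\to0$. We find
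\begin{equation}\label{eq:convex}
0<\cH(M_T)\le-\tfrac\lambda2\,W_B(M_T,M)^2 .
\end{equation}
Theorem \ref{thm:talagrand} now forces $\lambda\le-2/C$.

\emph{Step 2: growing kernels.} Let $\tau=1-T$ be small, so that $\cH(M_T)=-\frac32\log T\ge\tau$. We show that $W_B(M_T,M)^2=o(\tau)$, which contradicts \eqref{eq:convex} for every $\lambda$. It suffices to do so for the continuous kernel $\jb z^\beta B_0$.

Let $\theta_n=\tau/(n-T)$ and $f^n=(1-\theta_n)M_T+\theta_nM_n\in\cS$, with $n$ large. Apply Proposition \ref{prop:cascade} with
\[
r=\theta_nM_n,\qquad g=\tfrac12M_T1_{D_3},\qquad R^2=\log(1/\tau),\qquad a=4\tau/R^2 .
\]
It gives $\cW(f^n,\tilde f)^2\lesssim\tau R^{-\beta}$. As in Step 1 of Theorem \ref{thm:talagrand}, we have $\|\tilde f-M\|_M^2\lesssim\tau^2e^{R^2/2}=\tau^{3/2}$. Use Lemma \ref{lem:near}, and then let $n\to\infty$ by Lemma \ref{lem:basic}(5). We conclude that
\[
W_B(M_T,M)^2\lesssim\tau\bigl(\log(1/\tau)\bigr)^{-\beta/2}+\tau^{3/2}.\qedhere
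\]
\end{proof}

\begin{rem*}
The corollary concerns the whole space $\cX$, and its proof uses states of lower energy than $M$. We make no claim about semiconvexity for bounded kernels.
\end{rem*}

\appendix

\section{Deferred proof of the entropy estimate}\label{sec:appendix}

We follow the regularization scheme of \cite{Warren}: add a fixed background, and mollify the measure and the flux together. The mollifier is Gaussian because, as in \cite{Erbar}, it then commutes with collisions.

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Increasing $B$ decreases the action, so we may assume $B=1$. Let $(\mu_t,U_t)$ be a curve in $\cX$ of finite length from $\nu$ to $\mu$.

\emph{Step 1: regularization.} For $\delta\in(0,1]$ put
\[
u_t=M_\delta*(\mu_t+\epsilon m),\qquad U_t^\delta=(M_\delta\otimes M_\delta)*U_t,
\]
where the second convolution acts on $(v,v_*)$. Since $T_\omega$ is orthogonal, it commutes with convolution by $M_\delta\otimes M_\delta$. Hence $(u_t,U^\delta_t)$ is a curve. For the same reason, $u_t^1$ and $u_t^2$ are the convolutions of $(\mu_t+\epsilon m)^1$ and $(\mu_t+\epsilon m)^2$. The integrand of the action is convex and 1-homogeneous, so Jensen's inequality and Lemma \ref{lem:basic}(2) give
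\[
\cA(u_t,U_t^\delta)\le\cA(\mu_t+\epsilon m,U_t)\le\cA(\mu_t,U_t).
\]
The mass and energy of $u_t$ are bounded by absolute constants. Also $c\epsilon m\le u_t\le C_\delta$, with $c$ independent of $\delta$.

\emph{Step 2: the chain rule.} For almost every $t$ the flux $U^\delta_t$ has a density, since its action is finite. Apply Lemma \ref{lem:basic}(1) with $w=(1+|v|^2+|v_*|^2)^{1/2}$. It shows that $\jb v\,\partial_tu_t$ is integrable in $(t,v)$. As $|\log u_t|\le C_{\epsilon,\delta}\jb v$, we may apply the chain rule for almost every $v$ and integrate. Thus $\Ent(u_t)$ is absolutely continuous. Writing $F=uu_*$ and $F'=u'u'_*$, Cauchy--Schwarz gives
\[
\Bigl|\frac d{dt}\Ent(u_t)\Bigr|^2=\Bigl|\frac14\int\bn\log u_t\,dU^\delta_t\Bigr|^2
\le\cA(\mu_t,U_t)\cdot\frac14\int(F-F')\log\frac F{F'} .
\]

The last factor equals $\frac12\int F\log(F/F')$. The lower bound on $u_t$ and conservation of energy give
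\[
-\log F'\lesssim\log(2/\epsilon)+\log\jb v+\log\jb{v_*} .
\]
So this factor is $\lesssim S(u_t)+\log(2/\epsilon)\le\Ent(u_t)+C_\epsilon$, where $C_\epsilon$ does not depend on $\delta$. We conclude that
\[
\Bigl|\frac d{dt}\bigl(\Ent(u_t)+C_\epsilon\bigr)^{1/2}\Bigr|\lesssim\cA(\mu_t,U_t)^{1/2}.
\]

\emph{Step 3: removing the mollifier.} Integrate in time and let $\delta\to0$. Convolution does not increase the entropy, and the entropy is narrowly lower semicontinuous under a bound on the second moment. Hence $\Ent(u_t)\to\Ent(\mu_t+\epsilon m)$ at both endpoints, whether or not the limit is finite. Taking the infimum over curves finishes the proof.
\end{proof}

\end{document}
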